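\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\bk}{\mathbf{k}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\clos}{{\rm clos}}

\title{A state sum for homomorphism numbers \\ of branched compositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Garijo, Goodall and Ne\v{s}et\v{r}il that branching a coloured rooted tree produces a strongly polynomial sequence of graphs, and hence that a family of graphs of bounded branching core size splits into finitely many strongly polynomial subsequences. The proof is a single direct count, resting on the fact that a graph with $c$ components has $k^c$ vertex $k$-colourings that are constant on every edge. It treats all values of the parameters and all weighted ornaments at once, and it gives an explicit formula for the polynomial.
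\end{abstract}

\section{Introduction}

\subsection{Motivation}

Let $(H_\bk)$ be a sequence of graphs indexed by tuples $\bk$ of positive integers. The sequence is {\em strongly polynomial} if, for each graph $G$, the number $\hom(G,H_\bk)$ of homomorphisms from $G$ to $H_\bk$ is a polynomial function of $\bk$. The complete graphs $(K_k)$, which give the chromatic polynomial, are the standard example.

De la Harpe and Jaeger~\cite{dlHJ95} began the study of such sequences and built new ones by composition, in which graphs called ornaments are substituted for the vertices of a fixed graph $H$. Garijo, Goodall and Ne\v{s}et\v{r}il~\cite{GGN} added the operation of branching, in which $H$ is placed in the closure of a rooted tree and the subtree at each vertex $s$ is replicated $k_s$ times. They proved that branching followed by composition with strongly polynomial ornaments gives a strongly polynomial sequence~\cite[Thm.~4.5]{GGN}. This theorem carries the weight of their main result, on families of bounded branching core size~\cite[Thm.~4.14]{GGN}.

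We know of two earlier approaches to the branching theorem. The proof in~\cite{GGN} reduces to asymmetric trees, passes from homomorphisms to subgraphs, and counts the subgraphs by orbits and stabilizers in a wreath product. Small multiplicities and ornaments each need a further argument. Goodall, Ne\v{s}et\v{r}il and Ossona de Mendez~\cite{GNO} recover the construction within a much more general theory of quantifier-free interpretations, formulated for unweighted structures and one parameter. Their route uses the equivalence between counting homomorphisms and counting solutions of formulas, proved by inclusion-exclusion and M\"obius inversion on the partition lattice. It then needs closure under strong sums and under interpretations, and an interpretation scheme for the tree. Both approaches thus convert homomorphism numbers into other counts, and neither writes down the polynomial in general. Our purpose is to show that the homomorphisms can be counted as they stand.

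\subsection{Outline and main results}

Section~\ref{sec:def} contains the definitions. In Section~\ref{sec:branching} we name each copy of a vertex by the branches chosen on the way to it from the root. We then describe a map from $G$ to the branched graph by listing, for each vertex $s$ of the tree, the branches chosen at $s$ by all the vertices of $G$. The constraints for different $s$ do not interact, and each says only that a $k_s$-colouring is constant on the components of an induced subgraph of $G$. This gives a state sum which is visibly a polynomial (Theorem~\ref{thm:sum}). In Section~\ref{sec:cores} we deduce the result on branching core size, with and without ornaments (Theorem~\ref{thm:cores}). Section~\ref{sec:other}, which is not needed for these results, applies the same count to cotrees. No result from the literature is used in the proofs.

Three special cases of the state sum were known, and the proof builds on them. When all multiplicities are $1$ it is the formula for compositions, see~\cite[Ex.~B.7]{dlHJ95} and~\cite[Prop.~3.9]{GGN}. For a star with a loop at every vertex it is due to Tittmann, Averbouch and Makowsky~\cite[Thm.~10]{TAM}, and the idea of choosing one branch for each component is taken from their proof. For the closure of a path with looped cliques as ornaments it is~\cite[Ex.~4.8]{GGN}, which accompanies an inductive proof for the case where $H$ is the whole closure of the tree. Naming vertices by tuples along paths from the root is a standard device, also used in~\cite[Sect.~5.1.4]{GNO}. The finiteness argument in Section~\ref{sec:cores} is that of~\cite{GGN}. What we add is the observation that the count factors over the vertices of the tree, for every subgraph of the closure and all ornaments.

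\section{Definitions}\label{sec:def}

\subsection{Homomorphism numbers}

Let $\N$ be the set of positive integers and $[k]=\{1,\ldots,k\}$. All graphs are finite. Throughout, $G$ is a multigraph, possibly with loops, $G[U]$ is its subgraph induced on $U$, and $c(G)$ is its number of components.

A {\em weighted graph} $F$ is given by a symmetric function $w_F$ on $V(F)\times V(F)$. An unweighted graph has weight $1$ on its edges and $0$ elsewhere. We set
\begin{equation}\label{eq:hom}
\hom(G,F)=\sum_{\phi:V(G)\to V(F)}\;\prod_{uv\in E(G)}w_F(\phi(u),\phi(v)),
\end{equation}
and call the product the {\em weight} of $\phi$. If $G$ has no vertices then $\hom(G,F)=1$ and $c(G)=0$.

\subsection{Polynomial sequences and composition}

\begin{definition}
A sequence $(H_\bk)$, $\bk\in\N^h$, of weighted graphs is {\em strongly polynomial} if each $G$ has a polynomial $p(G)$ with $\hom(G,H_\bk)=p(G;\bk)$ for all $\bk\in\N^h$. The restriction of such a sequence to a set of indices $I\subseteq\N^h$ is a {\em strongly polynomial subsequence}.
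\end{definition}

An {\em ornamented graph} is a simple graph $H$ with a weighted graph $F_s$, its {\em ornament}, at each vertex $s$. The {\em composition} $H[\{F_s\}]$ consists of disjoint copies of the ornaments, together with an edge of weight $1$ from each vertex of $F_s$ to each vertex of $F_t$ whenever $st\in E(H)$.

We write $H^\circ$ for $H$ with a loop added at every vertex. A homomorphism $f:G\to H^\circ$ is thus a map that sends the ends of each edge of $G$ to equal or adjacent vertices of $H$.

\section{Coloured rooted trees and branching}\label{sec:trees}

The constructions in this section, and most of the notation, come from~\cite[Sect.~4]{GGN}.

\subsection{Coloured rooted trees}

Let $T$ be a tree with root $r$. For $s\in V(T)$, let $P(s)$ be the vertex set of the path from $r$ to $s$, both ends included. The {\em ancestors} of $s$ are the other vertices of $P(s)$, and their number is the {\em level} of $s$. The subtree rooted at $s$ has vertex set
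$$B(s)=\{t\in V(T):s\in P(t)\}.$$
Joining every vertex to all its ancestors gives the {\em closure} $\clos(T)$.

A spanning subgraph $H$ of $\clos(T)$ is recorded by colouring each vertex $s$ with the set $A_s$ of levels of those ancestors to which it is adjacent in $H$. If $H$ is ornamented, the colour of $s$ is the pair $(A_s,F_s)$. We say that the coloured tree {\em encodes} $H$. A coloured rooted forest encodes a graph in the same way.

\subsection{Branching}\label{sec:branching}

\begin{definition}\label{def:branching}
Let $T$ be a coloured rooted tree in which each vertex $s$ has a {\em multiplicity} $k_s\in\N$. To {\em branch at $s$} is to replace the subtree rooted at $s$ by $k_s$ disjoint copies, each attached to the parent of $s$ if there is one. Colours and multiplicities are copied, except that the copies of $s$ receive multiplicity $1$. Branching repeatedly until all multiplicities are $1$ gives the {\em $\bk$-branching} $T^\bk$, where $\bk=(k_s:s\in V(T))$.
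\end{definition}

One may for instance branch level by level, starting at the root. The lemma below applies to any order and shows that the result is always the same. It is a forest with $k_r$ components.

If $T$ encodes $H$, then $T^\bk(H)$ denotes the graph encoded by $T^\bk$. Every copy of $s$ inherits the ornament $F_s$, and the resulting composition $T^\bk(H)[\{F_s\}]$ is called a {\em branched composition}.

An {\em address} for $s\in V(T)$ is a tuple $x=(x_q:q\in P(s))$ with $x_q\in[k_q]$. Addresses $x$ for $s$ and $y$ for $t$ {\em agree} if $x_q=y_q$ for all $q\in P(s)\cap P(t)$.

\begin{lem}\label{lem:address}
The vertices of $T^\bk$ can be identified with the pairs $(s,x)$, where $s\in V(T)$ and $x$ is an address for $s$, in such a way that
\begin{itemize}
\item[(i)] $(s,x)$ is a copy of $s$, and the path to it from its root consists of the vertices $(t,x|_{P(t)})$ for $t\in P(s)$;
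\item[(ii)] if $T$ encodes $H$, then $(s,x)$ and $(t,y)$ are adjacent in $T^\bk(H)$ if and only if $st\in E(H)$ and $x,y$ agree.
\end{itemize}
\end{lem}
\begin{proof}
Whenever we branch at a copy of $t$, number the vertices that replace it $1,\ldots,k_t$, and let later branchings copy these numbers. (If $k_t=1$, give $t$ the number $1$ at the outset.) At the end, the roots are copies of $r$ numbered $1,\ldots,k_r$. The children of any copy of $s$ are, for each child $t$ of $s$, copies of $t$ numbered $1,\ldots,k_t$. Reading off the numbers on the path from the root is therefore a bijection from the copies of $s$ to the addresses for $s$, and (i) holds.

By (i), the colour $A_s$ joins $(s,x)$ to $(t,x|_{P(t)})$ for exactly those ancestors $t$ of $s$ with $st\in E(H)$. As $x|_{P(t)}$ is the only address for $t$ that agrees with $x$, and every edge of $H$ joins a vertex to an ancestor, this gives (ii).
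\end{proof}

We can now count homomorphisms. The second assertion below is~\cite[Thm.~4.5]{GGN}.

\begin{thm}\label{thm:sum}
Let $H$ be a spanning subgraph of the closure of a rooted tree $T$, with weighted graphs $F_s$ as ornaments. For every $G$ and every $\bk\in\N^{V(T)}$,
\begin{equation}\label{eq:sum}
\hom\bigl(G,T^\bk(H)[\{F_s\}]\bigr)=\sum_{f:G\to H^\circ}\,\prod_{s\in V(T)}k_s^{\,c(G[f^{-1}(B(s))])}\hom\bigl(G[f^{-1}(s)],F_s\bigr),
\end{equation}
where $f$ ranges over the homomorphisms from $G$ to $H^\circ$.

Consequently, if $(F_{s;\bj_s})$ is a strongly polynomial sequence for each $s\in V(T)$, then $\bigl(T^\bk(H)[\{F_{s;\bj_s}\}]\bigr)$ is strongly polynomial in $(\bj,\bk)$, where $\bj=(\bj_s:s\in V(T))$.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:address}, the vertices of the branched composition are the triples $(s,x,a)$ with $x$ an address for $s$ and $a\in V(F_s)$. The weight between $(s,x,a)$ and $(t,y,b)$ is
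$$\begin{cases}
w_{F_s}(a,b) & \text{if $s=t$ and $x,y$ agree,}\\
1 & \text{if $st\in E(H)$ and $x,y$ agree,}\\
0 & \text{otherwise.}
\end{cases}$$

An address for $t$ has an entry at $s$ exactly when $t\in B(s)$. So assigning a triple to every vertex of $G$ is the same as choosing a map $f:V(G)\to V(T)$ and then, for each $s\in V(T)$, two arbitrary maps
$$g_s:f^{-1}(B(s))\to[k_s]\qquad\text{and}\qquad\phi_s:f^{-1}(s)\to V(F_s).$$
Here $f$ gives the first member of the triple, $g_s$ the entry of the address at $s$, and $\phi_s$ the third member.

The addresses at the ends of an edge $uv$ agree if and only if $g_s(u)=g_s(v)$ whenever both sides are defined. Hence the assignment has weight $0$ unless $f$ is a homomorphism to $H^\circ$ and each $g_s$ is constant on every component of $G[f^{-1}(B(s))]$. When these conditions hold, the edges $uv$ with $f(u)\neq f(v)$ contribute factors $1$, so the weight is the product over $s$ of the weights of the maps $\phi_s$ from $G[f^{-1}(s)]$ to $F_s$. For a fixed $f$, there are $k_s^{\,c(G[f^{-1}(B(s))])}$ choices for $g_s$, and the weights of the maps $\phi_s$ sum to $\hom(G[f^{-1}(s)],F_s)$. All these choices are independent, which proves~\eqref{eq:sum}.

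The range of the sum in~\eqref{eq:sum}, the exponents and the graphs $G[f^{-1}(s)]$ depend neither on $\bk$ nor on the ornaments. For strongly polynomial ornaments, the right-hand side is therefore a fixed finite sum of products of polynomials in $(\bj,\bk)$.
\end{proof}

Since~\eqref{eq:sum} holds for every value of the parameters, the conclusion persists when the tuples $\bj_s$ and $\bk$ have variables in common, as is allowed in~\cite{GGN}.

\begin{example}
Let $H=T$ be a single edge, with multiplicity $1$ at the root and $k$ at the leaf. Ornament the root by $K_1^\circ$ and the leaf by $K_j^\circ$. Every map $f$ occurs in~\eqref{eq:sum}. Writing $U$ for the preimage of the leaf, we obtain
$$\sum_{U\subseteq V(G)}j^{|U|}k^{c(G[U])},$$
which is the Tittmann--Averbouch--Makowsky polynomial~\cite{TAM}.
\end{example}

\begin{example}
For a case with $H\neq\clos(T)$, let $H=T$ be the path $r,s,t$, with $k_r=1$ and all ornaments $K_1$. The ornament factors in~\eqref{eq:sum} then select the homomorphisms from $G$ to $H$ itself. If $G$ is the path on three vertices, these are $srs$, $rsr$, $rst$, $tsr$, $tst$ and $sts$. In that order they contribute
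$$k_s^2+k_s+k_sk_t+k_sk_t+k_sk_t^2+k_sk_t=k_s^2+k_s(k_t+1)^2+k_sk_t.$$
This is, as it should be, the sum of the squared degrees of the tree $T^\bk(H)$.
\end{example}

\begin{remark}
For fixed unweighted ornaments, \eqref{eq:sum} shows that the polynomial in $\bk$ has nonnegative integer coefficients. For simple $G$, its degree in each $k_s$ is at most the independence number of $G$, because vertices from distinct components of an induced subgraph are non-adjacent. This should replace the bound by the maximum degree of $G$ stated within the proof of~\cite[Thm.~4.5]{GGN}, since the path on five vertices has $k^3+k^2$ homomorphisms to $K_{1,k}$.
\end{remark}

\subsection{Branching cores}\label{sec:cores}

Start with a coloured rooted tree $T$ in which all multiplicities are $1$. Suppose that the subtrees rooted at two siblings $s$ and $t$ are isomorphic, with colours preserved and with multiplicities preserved except possibly at $s$ and $t$. We may then {\em merge} them, by deleting the subtree rooted at $t$ and replacing $k_s$ by $k_s+k_t$.

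\begin{definition}
A {\em branching core} of $T$ is a tree obtained by merging until no further merge is possible. The {\em minimum branching core size} of a simple or ornamented graph $H$ is the least number of vertices in a branching core of a coloured rooted tree encoding $H$.
\end{definition}

We shall not need the uniqueness of the core. In the next theorem, members of a family are taken up to isomorphism. In part (ii) an ornament is a whole sequence of graphs, which counts as a single colour. Part (i) is~\cite[Thm.~4.14]{GGN} and part (ii) is~\cite[Cor.~4.16]{GGN}.

\begin{thm}\label{thm:cores}
Let $\mathcal H$ be a family of bounded minimum branching core size.
\begin{itemize}
\item[(i)] If $\mathcal H$ consists of simple graphs, then it has a partition into finitely many strongly polynomial subsequences of the form
$$\bigl(T_\ell^{\bk}(H_\ell):\bk\in I_\ell\bigr),\qquad 1\leq\ell\leq m,$$
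where $T_\ell$ is a rooted tree, $H_\ell$ is a spanning subgraph of $\clos(T_\ell)$ and $I_\ell\subseteq\N^{V(T_\ell)}$.
\item[(ii)] If $\mathcal H$ consists of graphs ornamented from a finite set $\mathcal F$ of strongly polynomial sequences in $\bj\in\N^h$, then the family of their compositions, indexed by $\mathcal H\times\N^h$, has a partition into finitely many strongly polynomial subsequences of the form
$$\bigl(T_\ell^{\bk}(H_\ell)[\{F_{s;\bj}\}]:\bk\in I_\ell,\ \bj\in\N^h\bigr),\qquad 1\leq\ell\leq m,$$
with $T_\ell,H_\ell,I_\ell$ as in (i) and $(F_{s;\bj})\in\mathcal F$ for $s\in V(T_\ell)$. For fixed $\bj$, each is a strongly polynomial subsequence in $\bk$.
\end{itemize}
\end{thm}
\begin{proof}
A merge does not change the result of branching, since $k_s+k_t$ copies of the same subtree hang from the same parent either way. Hence $T\cong S^{\bk}$ whenever $S$ is a branching core of $T$ with multiplicities $\bk$. Merging also preserves levels, so the colours of $S$ encode a spanning subgraph of $\clos(S)$.

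Let $n$ bound the minimum branching core size on $\mathcal H$. For each member of $\mathcal H$ we can thus choose one pair $(S,\bk)$ such that $|V(S)|\leq n$ and $S^\bk$ encodes that member. The colours of $S$ are subsets of $\{0,\ldots,n-1\}$, paired in case (ii) with elements of $\mathcal F$. So $S$ may be taken from a finite list $T_1,\ldots,T_m$ of coloured rooted trees. Let $H_\ell$ be the graph encoded by $T_\ell$, and let $I_\ell$ be the set of those $\bk$ for which $(T_\ell,\bk)$ was chosen. A pair determines the member it was chosen for, so this gives a partition of the stated form. Each class is a strongly polynomial subsequence by Theorem~\ref{thm:sum}, applied in case (i) with all ornaments equal to $K_1$. Fixing $\bj$ in a polynomial in $(\bj,\bk)$ gives the last assertion.
\end{proof}

\section{Concluding remarks}\label{sec:other}

Garijo, Goodall and Ne\v{s}et\v{r}il also show, by induction, that branching a cotree gives a strongly polynomial sequence~\cite[Thm.~5.1]{GGN}. Here vertices in different branches may be adjacent. The count of Theorem~\ref{thm:sum} still applies after an expansion over the edges, in the manner of Whitney~\cite{W32} and of Fortuin and Kasteleyn~\cite{FK72}.

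A {\em cotree} is a rooted tree $T$ with a label $\lambda(q)\in\{0,1\}$ at each vertex $q$, where we take $\lambda=0$ at the leaves. Let $C_\bk$ be the cograph represented by $T^\bk$. Its vertices are the leaves of $T^\bk$, and two of them are adjacent when their paths from the root meet and the last shared vertex has label $1$. Put $d(r)=\lambda(r)$, and $d(q)=\lambda(q)-\lambda(q')$ when $q$ has parent $q'$.

\begin{proposition}\label{prop:cotree}
For every $G$ and every $\bk\in\N^{V(T)}$,
$$\hom(G,C_\bk)=\sum_{f}\;\prod_{e\in E(G)}d(f(e))\prod_{s\in V(T)}k_s^{\,c(G_{f,s})}.$$
The sum is over the maps $f:V(G)\sqcup E(G)\to V(T)$ that send vertices to leaves and each edge $uv$ into $P(f(u))\cap P(f(v))$, and $G_{f,s}$ is the subgraph of $G$ formed by the vertices and edges sent into $B(s)$. In particular, $(C_\bk)$ is strongly polynomial.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:address}(i), the vertices shared by the paths to two leaves $(s,x)$ and $(t,y)$ correspond to those $q\in P(s)\cap P(t)$ with $x|_{P(q)}=y|_{P(q)}$. The sum of $d(q)$ over these $q$ telescopes to the label of the last shared vertex, and is $0$ if there is none. It therefore equals the weight between the two leaves in $C_\bk$, also when they coincide.

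Substitute this sum in~\eqref{eq:hom} and expand the product, choosing one term $q=f(e)$ for each edge $e$. Describe the addresses by maps $g_s:V(G_{f,s})\to[k_s]$ as in the proof of Theorem~\ref{thm:sum}. For fixed $f$, the condition on them is that $g_s(u)=g_s(v)$ for each edge $e=uv$ with $s\in P(f(e))$, that is, for each edge of $G_{f,s}$. This leaves $k_s^{\,c(G_{f,s})}$ choices for $g_s$, independently for each $s$.
\end{proof}

When $T$ is a root labelled $1$, of multiplicity $1$, with a single leaf of multiplicity $k$, the cograph is $K_k$. Proposition~\ref{prop:cotree} then becomes Whitney's expansion of the chromatic polynomial,
$$\hom(G,K_k)=\sum_{A\subseteq E(G)}(-1)^{|A|}k^{c(V(G),A)}.$$

\end{document}
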